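\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathfrak H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\zq}{\mathfrak z_q}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\tI}{\tilde{\mathrm I}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\tIV}{\widetilde{\mathrm{IV}}}

\begin{document}

\title[Double Shuffle and Duality via Geometric Series]
{Double Shuffle and Duality Relations of $q$-Analogs of
Multiple Zeta Values via Geometric Series}
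\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several $q$-analogs of the multiple zeta values ($q$-MZVs) are in common use.
Zhao proved their double shuffle and duality relations uniformly by means of
Rota-Baxter operators. In this paper, we prove the same relations with no
operators. We attach a positive integer to each letter of a word and sum the
resulting multiple geometric series in two orders. One order gives the stuffle
relations, the other gives the shuffle relations, and the equality of the two
sums is the duality. All of Zhao's types, including the Ohno-Okuda-Zudilin
values at negative arguments, lie in one completed algebra on two letters,
so the argument has to be made only once.
\end{abstract}

\maketitle

\section{Introduction}
Write $\N=\{1,2,\dots\}$. The \emph{multiple zeta values} (MZVs)
\[
\zeta(s_1,\dots,s_d)=\sum_{k_1>\dots>k_d>0}\frac1{k_1^{s_1}\cdots k_d^{s_d}}
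\qquad (s_j\in\N,\ s_1\ge2)
\]
can be multiplied either as series or as iterated integrals. The two rules are
called the stuffle and the shuffle, and comparing them produces the double
shuffle relations (DBSFs). The integrals also have a symmetry, known as duality.

The $q$-analogs considered here are the series
\begin{equation}\label{equ:def}
\zq^{\bt}[\bs]=\sum_{k_1>\dots>k_d>0}\ \prod_{j=1}^d
\frac{q^{k_jt_j}}{(1-q^{k_j})^{s_j}},
\qquad \bs\in\Z^d,\quad \bt\in\N\times\Z_{\ge0}^{d-1}.
\end{equation}
Zhao \cite{Zhao2014} sorts them into the types of Table~\ref{Table:types}.
His types I and IV are contained in $\tI$ and $\tIV$. We write $\III^+$ for the
part of type III in which $s_1\ge1$ and all $s_j\ge0$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
Type & $(t_1,s_1)$ & $(t_j,s_j)$, $j\ge2$ & Due to\\ \hline
$\tI$ & $(1,1)$; $(s-1,s)$, $s\ge2$ & $(1,1)$; $(s-1,s)$, $s\ge1$
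 & Bradley, Zhao, Takeyama\\ \hline
II & $(s,s)$, $s\ge1$ & $(s,s)$, $s\ge0$ & Schlesinger, Zudilin\\ \hline
III & $(1,s)$, $s\in\Z$ & $(0,s)$, $s\in\Z$ & Ohno, Okuda, Zudilin\\ \hline
$\tIV$ & $(1,1)$; $(s-1,s)$, $s\ge2$ & $(s,s)$, $s\ge0$ & Zhao\\ \hline
G & $(t,s)$, $1\le t\le s$ & $(t,s)$, $0\le t\le s$ & Zhao\\ \hline
\end{tabular}
\medskip
\caption{The types of $q$-MZVs.}\label{Table:types}
\end{table}

The main result of \cite{Zhao2014} says that, once the values are encoded by
words, every type satisfies the DBSFs and the duality relations
\begin{equation}\label{equ:main}
\zq[u*v]=\zq[u]\,\zq[v]=\zq[u\sha v],\qquad \zq[u^\vee]=\zq[u].
\end{equation}
In the numbering of the arXiv version, the DBSFs are Theorems 5.1, 7.6 and 9.2,
and the dualities are Theorems 8.1, 8.3--8.5 and 9.3. In this paper we prove
all of these statements; see Theorems~\ref{thm:stuffle}, \ref{thm:shuffle}
and~\ref{thm:duality}.

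Type $\tI$ was first treated by Takeyama \cite{Takeyama2013}. Castillo Medina,
Ebrahimi-Fard and Manchon \cite{CEM2013} obtained DBSFs of type III by
representing the values as iterated Rota-Baxter and difference operators.
Zhao, and also Singer \cite{Singer2015}, carried this method over to other
types. For the duality, Zhao expands the iterated operators by induction into
a series with binomial coefficients and then changes the variables.

The shortest treatment we know of both relations is that of Ebrahimi-Fard,
Manchon and Singer \cite[\S5.1]{EMS2016}. They deduce the type II duality in
a few lines from Singer's operator representation. Following an idea of
Bachmann \cite{Bachmann2019} and Zudilin \cite{Zudilin2015}, they then show by
a case analysis that the shuffle is the stuffle conjugated by the duality.
As they point out, their duality construction for type III does not reach
negative arguments, which Zhao's DBSFs allow.

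Two other approaches to the duality are due to Brindle. In \cite{Brindle2022}
he transports one letter at a time through a connected sum, in the manner of
Seki and Yamamoto \cite{SekiYa2019}; for type II his connector reduces to
$q^{mn}$. (Much more general dualities are now known, see
\cite{Yamamoto2020,Seki2026}.) In \cite{Brindle2021} he interprets the binomial
coefficients as counting marked partitions, so that duality becomes
transposition, and in \cite{Brindle2024} he describes the stuffle in the same
language.

Our starting point is closest to this last approach. We sum over what are in
effect Brindle's marked partitions, using the distances between consecutive
marks as coordinates. These range freely over $\N$. So no binomial coefficients
arise, and geometric series alone give the resummation identity of
Theorem~\ref{thm:resum}, with no induction. Both sides of that identity are
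ordinary nested sums. Hence the usual lemma on multiplying nested sums, which
is needed for the stuffle in any case, proves the shuffle relations as well.
Finally, the letter that stands for the difference operator in
\cite{CEM2013,Zhao2014} becomes one more geometric series,
$\one-\rho+\rho^2-\cdots$, so negative arguments are covered by continuity.

Thus the proof of \eqref{equ:main} consists of Theorem~\ref{thm:resum} and
Lemma~\ref{lem:nested}. The rest of the paper sets up the notation and checks
that our statements specialize to Zhao's. No result from the literature on MZVs
is assumed.

\section{Convergence of $q$-MZVs}
The following observation allows us to regard $q$ as a formal variable.

\begin{prop}\label{prop:conv}
The series \eqref{equ:def} converges in $\Q[\![q]\!]$, and also locally
uniformly on the disk $|q|<1$.
\end{prop}
\begin{proof}
At most $k_1^{d-1}$ terms have a given $k_1$. Each of them is divisible by
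$q^{k_1}$, and for $|q|\le r<1$ it is bounded by
$r^{k_1}(1-r)^{-|s_1|-\dots-|s_d|}$.
\end{proof}

So the formal sum is the Taylor series of the analytic one, and a polynomial
relation among finitely many $q$-MZVs in $\Q[\![q]\!]$ holds for all $|q|<1$.
From now on we work in $\Q[\![q]\!]$.

\section{A resummation identity}
For $k\in\N$ put
\[
x_k=\frac{q^k}{1-q^k}=\sum_{n\ge1}q^{nk}.
\]
A word in the two letters $\rho,y$ is \emph{admissible} if it is the empty
word $\one$, or if it begins with $\rho$ and ends with $y$. A nonempty
admissible word can be cut into blocks either after every $y$ or before
every $\rho$:
\begin{equation}\label{equ:cuts}
w=(\rho^{a_1}y)\cdots(\rho^{a_d}y)=(\rho y^{b_1})\cdots(\rho y^{b_r}),
\qquad a_j,b_i\ge0,\quad a_1,b_r\ge1.
\end{equation}

\begin{thm}\label{thm:resum}
For every word $w$ as in \eqref{equ:cuts} we have
\begin{equation}\label{equ:resum}
\sum_{k_1>\dots>k_d>0}x_{k_1}^{a_1}\cdots x_{k_d}^{a_d}
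=\sum_{0<m_1<\dots<m_r}x_{m_1}^{b_1}\cdots x_{m_r}^{b_r}.
\end{equation}
\end{thm}
\begin{proof}
Let $w_1,\dots,w_L$ be the letters of $w$. Give $w_i$ a label $n_i\in\N$ and
consider
\begin{equation}\label{equ:area}
\sum_{n_1,\dots,n_L\ge1}q^{A},\qquad
A=\sum_{i<j,\ w_i=\rho,\ w_j=y}n_in_j.
\end{equation}
As $w_1=\rho$ and $w_L=y$, we have $A\ge\max_i n_i$. So each power of $q$
occurs finitely often, and we may sum in any order.

Let $k_j$ be the total of the labels of the $j$-th $y$ and all later $y$'s.
Choosing the labels of the $y$'s amounts to choosing $k_1>\dots>k_d>0$.
A letter $\rho$ with label $n$ in the block $\rho^{a_j}y$ contributes $nk_j$
to $A$, and summing over $n$ gives $x_{k_j}$. Hence \eqref{equ:area} is the
left side of \eqref{equ:resum}.

Likewise, let $m_i$ be the total of the labels of the first $i$ letters $\rho$.
A letter $y$ with label $n$ in the block $\rho y^{b_i}$ contributes $nm_i$
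to $A$. Hence \eqref{equ:area} is also the right side.
\end{proof}

For example, $w=\rho\rho y$ has $A=(n_1+n_2)n_3$, and we get
$\sum_kx_k^2=\sum_{m_1<m_2}x_{m_2}$.

\begin{rem}
Draw a path whose $i$-th step has length $n_i$ and goes north if $w_i=\rho$,
east if $w_i=y$. The region under it is a reflected Young diagram of area $A$.
The endpoints of the steps single out some of its rows and columns, and in this
way one recovers the marked partitions of \cite{Brindle2021}.
\end{rem}

\section{A completed Hoffman algebra}
Let $\HH=\Q\langle\!\langle\rho,y\rangle\!\rangle$ be the algebra of all formal
linear combinations of words, finite or infinite, with the usual topology in
which long words are small. Put
\[
\HH^0=\Q\one+\rho\HH y,\qquad \HH^1=\Q\one+\HH y,\qquad
\pi=\one+\rho,\qquad \delta=\pi^{-1}=\one-\rho+\rho^2-\cdots.
\]

\begin{defn}
Set $\zq[\one]=1$, and for $w$ as in \eqref{equ:cuts} let $\zq[w]$ be the left
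side of \eqref{equ:resum}.
\end{defn}

If $w$ has length $L$, every term of $\zq[w]$ has order
$\sum a_jk_j\ge k_1+\sum a_j-1\ge L-1$. So $\zq$ extends to a continuous linear
map $\HH^0\to\Q[\![q]\!]$. For $f_1,\dots,f_d\in\Q[\![\rho]\!]$ with
$f_1(0)=0$, expanding in powers of $\rho$ gives
\begin{equation}\label{equ:realization}
\zq[f_1y\cdots f_dy]=\sum_{k_1>\dots>k_d>0}f_1(x_{k_1})\cdots f_d(x_{k_d}).
\end{equation}
Since $1+x_k=1/(1-q^k)$, we have in particular
\begin{equation}\label{equ:dictionary}
\zq[\rho^{t_1}\pi^{s_1-t_1}y\cdots\rho^{t_d}\pi^{s_d-t_d}y]=\zq^{\bt}[\bs].
\end{equation}
These are the words by which Zhao encodes the $q$-MZVs, and $\pi=\one+\rho$ is
the source of his $\mathbf P$-$\mathbf R$ relations. We read his words as
elements of $\HH^0$. By \eqref{equ:dictionary}, his realization map for each
type then agrees with $\zq$.

For a type $\tau$, let $\fA^0_\tau\subset\HH^0$ consist of the finite linear
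combinations of $\one$ and the words in \eqref{equ:dictionary} of that type.
By Table~\ref{Table:types}, these words are the $f_1y\cdots f_dy$ with the
following factors.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}\hline
\tau&\text{first factor }f_1&\text{later factors }f_2,\dots,f_d\\ \hline
\tI&\rho;\ \ \rho^{s-1}\pi\ (s\ge2)&\rho;\ \ \rho^{s-1}\pi\ (s\ge1)\\
\mathrm{II}&\rho^s\ (s\ge1)&\rho^s\ (s\ge0)\\
\III&\rho\pi^{s-1}\ (s\in\Z)&\pi^s\ (s\in\Z)\\
\III^+&\rho\pi^{s-1}\ (s\ge1)&\pi^s\ (s\ge0)\\
\tIV&\rho;\ \ \rho^{s-1}\pi\ (s\ge2)&\rho^s\ (s\ge0)\\
\mathrm G&\rho^t\pi^{s-t}\ (1\le t\le s)&\rho^t\pi^{s-t}\ (0\le t\le s)\\ \hline
\end{array}
\]

\begin{lem}\label{lem:span}
Let $B=\Q[\pi,\delta]$ if $\tau=\III$, and $B=\Q[\rho]$ otherwise. Then
$\fA^0_\tau$ is spanned by $\one$ and all $f_1y\cdots f_dy$ with $f_1\in\rho B$
and $f_2,\dots,f_d\in B$. In particular, for every $\tau\ne\III$ it is the span
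of the admissible words.
\end{lem}
\begin{proof}
The later factors span $B$ and the first factors span $\rho B$. This is clear
from the table, using $\rho^s=\rho^{s-1}\pi-\rho^{s-1}$ and $\one=\pi-\rho$ for
the types $\tI$ and $\tIV$.
\end{proof}

We need only two products, which are the familiar ones of type II.

\begin{defn}
The \emph{stuffle} $*$ of words in $\HH^1$ and the \emph{shuffle} $\sha$ of
arbitrary words are the bilinear products with unit $\one$ given by
\begin{align}
fyu*gyv&=fy(u*gyv)+gy(fyu*v)+fgy(u*v),\label{equ:st}\\
yu\sha v&=u\sha yv=y(u\sha v),\label{equ:shy}\\
\rho u\sha\rho v&=\rho(u\sha\rho v+\rho u\sha v+u\sha v),\label{equ:shrho}
\end{align}
where $f,g\in\{\one,\rho,\rho^2,\dots\}$. (Both ways of applying
\eqref{equ:shy} to $yu\sha yv$ lead to $y^2(u\sha v)$.)
\end{defn}

The recursions show that both products are commutative, that a product of
admissible words is a sum of admissible words, and that every word in a product
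is at least as long as each factor. By the last property, $*$ and $\sha$ extend
continuously to $\HH^1$ and $\HH$, respectively. They preserve $\HH^0$, and
\eqref{equ:st}--\eqref{equ:shrho} remain true for series $u,v$ and for all
$f,g\in\Q[\![\rho]\!]$.

\section{$q$-stuffle relations}
The next lemma is the standard multiplication rule for nested sums, see Hoffman
\cite{Hoffman1997}. We state it for an arbitrary ordering because we shall use
it twice.

\begin{lem}\label{lem:nested}
On words in letters $e_0,e_1,\dots$, let $\circ$ be the bilinear product with
unit $\one$ such that
\begin{equation}\label{equ:circ}
e_au\circ e_bv=e_a(u\circ e_bv)+e_b(e_au\circ v)+e_{a+b}(u\circ v).
\end{equation}
For a finite set $I\subset\N$ with a total order $\prec$, define a linear map
$S_I$ by $S_I(\one)=1$ and
\[
S_I(e_{a_1}\cdots e_{a_d})
=\sum_{k_1\prec\dots\prec k_d\text{ in }I}x_{k_1}^{a_1}\cdots x_{k_d}^{a_d}.
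\]
Then $S_I(u\circ v)=S_I(u)S_I(v)$.
\end{lem}
\begin{proof}
With $I_k=\{l\in I:k\prec l\}$ we have
$S_I(e_au)=\sum_{k\in I}x_k^aS_{I_k}(u)$. In a product of two such sums, either
one of the two leading indices precedes the other or they are equal. Thus
\begin{multline*}
S_I(e_au)S_I(e_bv)=\sum_{k\in I}\Big(x_k^aS_{I_k}(u)S_{I_k}(e_bv)\\
+x_k^bS_{I_k}(e_au)S_{I_k}(v)+x_k^{a+b}S_{I_k}(u)S_{I_k}(v)\Big).
\end{multline*}
By induction on the total length this is $S_I(e_au\circ e_bv)$.
\end{proof}

\begin{thm}\label{thm:stuffle}
For all $u,v\in\HH^0$ we have $\zq[u*v]=\zq[u]\,\zq[v]$.
\end{thm}
\begin{proof}
By continuity we may assume that $u$ and $v$ are admissible words. For the
blocks $e_a=\rho^ay$, the rule \eqref{equ:st} is \eqref{equ:circ}. Apply
Lemma~\ref{lem:nested} to $I=\{1,\dots,N\}$ in decreasing order and let
$N\to\infty$.
\end{proof}

By the following comparison, this theorem contains the stuffle relations of
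every type.

\begin{prop}
Each $\fA^0_\tau$ is closed under $*$, and on it $*$ agrees with the product
$*_\tau$ of \cite[\S4 and \S9]{Zhao2014}.
\end{prop}
\begin{proof}
Closure follows from \eqref{equ:st} and Lemma~\ref{lem:span}, since $B$ and
$\rho B$ are closed under multiplication. Zhao defines $*_\tau$ by the
recursion \eqref{equ:st} with a prescribed bracket $[fy,gy]$ in place of $fgy$.
For types II and G, and for the later blocks of types III and $\tIV$, his
bracket adds the exponents. For type $\tI$, and for the first blocks of types
$\tIV$ and III, it is
\begin{gather*}
[z_k,z_l]=z_{k+l}+z_{k+l-1},\qquad[\theta,z_k]=z_{k+1},\qquad
[\theta,\theta]=z_2-\theta,\\
[z'_k,z'_l]=z'_{k+l}-z'_{k+l-1},
\end{gather*}
where $z_k=\rho^{k-1}\pi y$, $\theta=\rho y$ and $z'_k=\rho\pi^{k-1}y$.
In each case $[fy,gy]=fgy$, because $\pi^2=\rho\pi+\pi$ and
$\rho^2=\rho\pi-\rho$. In types $\tIV$ and III he also rewrites a first block
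that has moved to a later position, by the shifts
\[
\rho^{k-1}\pi y\mapsto\rho^ky+\rho^{k-1}y,\qquad
\rho\pi^{k-1}y\mapsto\pi^ky-\pi^{k-1}y.
\]
Neither shift changes the element of $\HH$. So every step of his recursion is
an instance of \eqref{equ:st}.
\end{proof}

\section{$q$-shuffle relations}
We now repeat the proof of Theorem~\ref{thm:stuffle}, cutting the words in the
other way.

\begin{thm}\label{thm:shuffle}
For all $u,v\in\HH^0$ we have $\zq[u\sha v]=\zq[u]\,\zq[v]$.
\end{thm}
\begin{proof}
For arbitrary words, \eqref{equ:shrho} and \eqref{equ:shy} give
\[
\rho y^au\sha\rho y^bv
=\rho y^a(u\sha\rho y^bv)+\rho y^b(\rho y^au\sha v)+\rho y^{a+b}(u\sha v),
\]
which is \eqref{equ:circ} for the blocks $e_b=\rho y^b$. Apply
Lemma~\ref{lem:nested} to $I=\{1,\dots,N\}$ in increasing order. For admissible
$w$, Theorem~\ref{thm:resum} says that $S_I(w)\to\zq[w]$ as $N\to\infty$.
This proves the claim for admissible words, and continuity gives the rest.
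\end{proof}

In \cite[\S7]{Zhao2014}, following \cite{CEM2013}, the shuffle of words in
$\pi,\delta,y$ is defined by the unit $\one$, the rule \eqref{equ:shy} and
\begin{align}
\pi u\sha\pi v&=\pi(u\sha\pi v+\pi u\sha v-u\sha v),\label{equ:pipi}\\
\delta u\sha\pi v=\pi v\sha\delta u
 &=\delta(u\sha\pi v)+\delta u\sha v-u\sha v,\label{equ:depi}\\
\delta u\sha\delta v&=u\sha\delta v+\delta u\sha v-\delta(u\sha v).
\label{equ:dede}
\end{align}
So the next proposition shows that Theorem~\ref{thm:shuffle} contains the
shuffle relations of every type, with negative arguments allowed in type III.

\begin{prop}
The product $\sha$ on $\HH$ satisfies \eqref{equ:pipi}--\eqref{equ:dede}, and
each $\fA^0_\tau$ is closed under it.
\end{prop}
\begin{proof}
Put
\[
X=u\sha\rho v+\rho u\sha v+u\sha v=u\sha\pi v+\pi u\sha v-u\sha v.
\]
Then $\pi u\sha\pi v=X+\rho u\sha\rho v=\pi X$, which is \eqref{equ:pipi}.
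In the equivalent form $\delta(\pi u\sha\pi v)=X$, replace $u$ by $\delta u$ to
get \eqref{equ:depi}, and then $v$ by $\delta v$ to get \eqref{equ:dede}.

For $\tau\ne\III$, closure is immediate from Lemma~\ref{lem:span}. Let $u,v$ be
nonempty words of type III. The rules \eqref{equ:shy} and
\eqref{equ:pipi}--\eqref{equ:dede} lower the total length in $\pi,\delta,y$ of
the words being shuffled. Hence $u\sha v$ is a finite sum of terms
$f_0yf_1\cdots yf_d$ with $f_j\in B=\Q[\pi,\delta]$. Since
$u\sha v\in\rho\HH y$, nothing changes if we delete all words in $\rho,y$ lying
outside $\rho\HH y$. This removes the terms with $d=0$. In the others it
replaces $f_0$ by $f_0-f_0(0)\in\rho B$ and $f_d$ by its constant term
$f_d(0)$. The result lies in $\fA^0_{\III}$ by Lemma~\ref{lem:span}.
\end{proof}

\section{Duality relations}
Let $w\mapsto w^\vee$ be the continuous linear map of $\HH$ that reverses each
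word and interchanges $\rho$ and $y$. It preserves $\HH^0$, and by
Lemma~\ref{lem:span} it preserves $\fA^0_\tau$ for
$\tau=\tI$, II, $\III^+$, $\tIV$ and G.

\begin{thm}\label{thm:duality}
For all $w\in\HH^0$ we have $\zq[w^\vee]=\zq[w]$.
\end{thm}
\begin{proof}
By continuity it suffices to take $w$ as in \eqref{equ:cuts}. Then
$w^\vee=\rho^{b_r}y\cdots\rho^{b_1}y$, so $\zq[w^\vee]$ is the right side of
\eqref{equ:resum}.
\end{proof}

Written out for words, the theorem says that for all $\alpha_j,\beta_j\in\N$
\begin{equation}\label{equ:dual}
\zq[\rho^{\alpha_1}y^{\beta_1}\cdots\rho^{\alpha_\ell}y^{\beta_\ell}]
=\zq[\rho^{\beta_\ell}y^{\alpha_\ell}\cdots\rho^{\beta_1}y^{\alpha_1}].
\end{equation}
Each duality in \cite{Zhao2014}, in the normalization \eqref{equ:def}, is a way
of spelling \eqref{equ:dual}. Theorem~8.3 there is \eqref{equ:dual} itself, and
Theorem~9.3 is its translation by \eqref{equ:dictionary}. Theorem~8.4, for type
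III, writes all but one $\rho$ on each side as $\pi-\one$. Theorem~8.1
(Takeyama's resummation identity) and Theorem~8.5 write $\rho^\alpha y^\beta$
as $\varphi_\alpha\gamma^{\beta-1}$, everywhere for type $\tI$ and at the start
of the word for type $\tIV$. Here $\gamma=z_1-\theta=y$, and
\[
\varphi_\alpha=(-1)^\alpha\Big(\sum_{j=2}^\alpha(-1)^jz_j-\theta\Big)
=\rho^\alpha y
\]
because the sum telescopes when we insert $z_j=\rho^jy+\rho^{j-1}y$.

\begin{rem}
Theorem~\ref{thm:duality} also applies at negative or zero first argument, where
the dual is an infinite series. For instance
$(\rho\delta y)^\vee=\sum_{j\ge0}(-1)^j\rho y^{j+1}$. So the type III value
$\zq^{(1)}[0]=q/(1-q)$ equals
$\sum_{j\ge0}(-1)^j\sum_{k\ge1}\binom{k-1}{j}x_k$, which is indeed $x_1$.
\end{rem}

\section{Conclusions}
The DBSFs and dualities of all the types in Table~\ref{Table:types} come from
the two ways \eqref{equ:cuts} of cutting a word. For the type II duality taken
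alone, what we save over \cite{EMS2016} or \cite{Brindle2022} is the operator
representation or the transport relations, together with the induction that
each requires. For the full theorem we save the whole calculus of Jackson
integrals, Rota-Baxter operators and difference operators. Nor do we need to
identify the shuffle with the conjugated stuffle, or to prove that either
product is associative.

Since $x_k/(1+x_k)=q^k$, the factors $f_j(x_{k_j})$ in \eqref{equ:realization}
can be arbitrary power series in $q^{k_j}$ over $\Q$, the first one without
constant term. Our three theorems therefore apply also to Okounkov's values and
to the values with polynomial numerators of Bachmann and K\"uhn (see
\cite{Brindle2021}), although the resulting relations may involve values outside
a given family. We have not revisited the computer calculations of
\cite[\S10]{Zhao2014}, which are applications of these relations, and we make no
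claim that the relations are exhaustive.

\end{document}
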